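\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\def\qed{{\hfill{\vrule height5pt width3pt depth0pt}\medskip}}

\title{\textbf{Spiral waves for reaction-diffusion systems far from bifurcation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a planar reaction-diffusion system with analytic kinetics and an oscillatory unstable equilibrium generically has infinitely many Archimedean spiral waves with any prescribed number of arms. The system need not have a gauge symmetry or a small parameter, and it need not be close to a Hopf bifurcation. The spirals are connecting orbits of a singular nonautonomous Ginzburg-Landau type equation with a nonlocal nonlinearity. We apply the method to a FitzHugh-Nagumo system.
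\end{abstract}

\section{Introduction.}

This paper concerns the existence of spiral waves for the system
\begin{equation}\label{eq:RD}
 u_t=D\Delta u+Mu+g(u),\qquad u\in\mathbb{R}^d,
\end{equation}
on the plane with polar coordinates $(r,\theta)$. Here $D$ is diagonal with positive entries, $M$ is a real matrix, and $g(u)=O(|u|^2)$ is real analytic near $0$. A \emph{wave train} is a nonconstant solution $u_\infty(kx-\omega t)$ in one space dimension, with $u_\infty$ of period $2\pi$. An \emph{$m$-armed spiral wave} is a smooth solution $u_*(r,m\theta-\omega t)$, of period $2\pi$ in the second argument, such that
\begin{equation}\label{eq:spiral}
 \lim_{r\to\infty}\sup_s|u_*(r,s)-u_\infty(s+\psi(r))|=0,\qquad \lim_{r\to\infty}\psi'(r)=k>0
\end{equation}
for some wave train and some function $\psi$.

Our starting point is the work of Wilczak and Zgliczy\'nski \cite{WZ}. They found six connecting orbits of $A_{rr}+A_r/r-A/(4r^2)=A-A^3$ by shooting between $r=0$ and $r=\infty$, and they pointed out, following Scheel \cite{S1}, that equations of this kind describe rotating waves of reaction-diffusion systems. We take up the question behind that remark: which systems (\ref{eq:RD}) have rotating waves on the plane?

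Put $B_n(\omega)=D^{-1}(M+in\omega)$. We assume that there are $k_0>0$ and real $\omega_0\neq0$ with the following properties.
\begin{description}
\item[(H1)] $k_0^2$ is an algebraically simple eigenvalue of $B_{\pm1}(\omega_0)$, and the matrices $B_n(\omega_0)$, $n\in\mathbb{Z}$, have no other eigenvalue in $[0,\infty)$.
\item[(H2)] The eigenvalue $\kappa(\omega)^2$ of $B_1(\omega)$ with $\kappa(\omega_0)=k_0$ satisfies $\im\kappa'(\omega_0)\ne0$.
\end{description}
Thus $k_0$ is a nonresonant endpoint of a band of unstable oscillatory modes. The instability may be arbitrarily strong. For $d=2$ both conditions hold whenever $\mathrm{tr}\,M>0$ and $\det(M-k^2D)>0$ for all real $k$. One takes $k_0^2=\mathrm{tr}\,M/\mathrm{tr}\,D$ and $\omega_0^2=\det(M-k_0^2D)$, and differentiates $\det(M+i\omega-\kappa^2D)=0$. With equal diffusion coefficients this covers every unstable focus.

\begin{theorem}\label{thm:main}
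Assume (H1) and (H2). Let $\cF$ be a finite dimensional linear space of nonlinearities $g$ which contains all homogeneous cubic maps, for example all polynomial nonlinearities of degree at most $K\geq3$. For every $m\geq1$ there is an open subset of $\cF$ of full measure for whose elements (\ref{eq:RD}) has $m$-armed spiral waves with infinitely many different frequencies.
\end{theorem}

\begin{theorem}\label{thm:FHN}
Consider the FitzHugh-Nagumo system
\[
 \partial_tu_1=\Delta u_1+\alpha_1u_1-u_1^3-u_2,\qquad \partial_tu_2=\Delta u_2+u_1-\alpha_2u_2 .
\]
Fix $\alpha_1+\alpha_2\in(0,2)$. For all but countably many values of $\alpha_1-\alpha_2>0$ and for every $m\geq1$, it has $m$-armed spiral waves with infinitely many different frequencies. Their wave trains have outward group velocity.
\end{theorem}

Both theorems rest on an alternative which involves only two explicit coefficients. Let $\ee(\omega)$, $\ee^*(\omega)$ be holomorphic right and left eigenvectors for $\kappa(\omega)^2$ with $\ee^*\ee=1$. Write $g=g_2(u,u)+g_3(u,u,u)+\dots$ with symmetric $g_j$, let $R_{j,n}=(j^2k_0^2D-M-in\omega_0)^{-1}$, and at $\omega=\omega_0$ put
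\begin{align*}
 c_1&=\ee^*D^{-1}\big[3g_3(\ee,\ee,\bar\ee)+4g_2(\ee,R_{0,0}g_2(\ee,\bar\ee))+2g_2(\bar\ee,R_{2,2}g_2(\ee,\ee))\big],\\
 c_2&=\ee^*D^{-1}\big[6g_3(\ee,\ee,\bar\ee)+4g_2(\ee,(R_{0,0}+R_{2,0})g_2(\ee,\bar\ee))+4g_2(\bar\ee,R_{0,2}g_2(\ee,\ee))\big].
\end{align*}
Changing the sign of $\omega_0$ conjugates $c_1$ and $c_2$. So if $\im c_1\neq0$ we may assume $\im c_1>0$, and we put $\chi=\im c_2/\im c_1$. A \emph{standing front} of frequency $\omega$ is a $2\pi/|\omega|$-periodic solution in one space dimension which tends to $0$ as $x\to-\infty$ and approaches a wave train as $x\to+\infty$.

\begin{theorem}\label{thm:alt}
Assume (H1), (H2) and $\im c_1>0$, and let $m\geq1$. There is an open interval $\Omega$ with endpoint $\omega_0$ such that:
\begin{itemize}
\item If $\chi<1$, there is an $m$-armed spiral wave for every $\omega\in\Omega$.
\item If $\chi>1$, then either there are $m$-armed spiral waves with frequencies $\omega_j\in\Omega$, $\omega_j\to\omega_0$, or there is a standing front for every $\omega\in\Omega$.
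\end{itemize}
If $\im(c_1\overline{\kappa'(\omega_0)})>0$, the wave trains of these spirals have group velocity $d\omega/dk>0$.
\end{theorem}

The existence theory on the plane goes back to Greenberg \cite{G} and to Kopell and Howard \cite{KH}; see also Hagan \cite{H}. It treats gauge invariant systems close to the real Ginzburg-Landau equation. Aguareles, Baldom\'a and Seara \cite{ABS} determined the wave number in that regime. Scheel \cite{S2} removed the gauge symmetry near a Hopf bifurcation, and his paper is the closest to ours. Global bifurcation results for the complex Ginzburg-Landau equation are known on bounded domains \cite{D,GGK}. The general theory of Sandstede and Scheel \cite{SS} takes the existence of a spiral as a hypothesis. We know of no published existence theorem on the plane for general systems away from a bifurcation point.

The limits of our result should be stated. The spirals have small amplitude and a wide core, in which they are close to the unstable equilibrium. We expect them to be unstable, and we do not claim that they are the spirals seen in simulations. We also do not know whether the exceptional sets in Theorems~\ref{thm:main} and~\ref{thm:FHN} are empty.

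The proof is a shooting argument with two parameters, a detuning $\eps$ of the frequency and a core radius $L$. In the core the solution is close to a Bessel function of complex argument, as proposed in \cite{GKS}. Its outgoing part grows like $e^{\eps r}$ and saturates near $r=L$, as in the wide sources of \cite{HSS}. There the incoming part has relative size about $e^{-2\eps L}$ and phase about $-2k_0L$. For $\chi>1$ it must equal the reflection produced by the saturation front. Two issues arise.
\begin{description}
\item[1.] The reflection is expected to lie beyond all orders in $\eps$, as in the breather problem \cite{SK}, and we cannot compute it. Instead we show that the mismatch is a bounded holomorphic function of $\eps$. This limits the variation of its argument and forces real zeros.
\item[2.] For complex $\eps$ the wave number is complex, so the wave train is unbounded. We therefore solve the equation along a complex path in $r$, which is one of the unknowns.
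\end{description}
The mismatch is defined by a jump, as in Lin's method \cite{L}.

Section~\ref{sec:tools} contains two facts from complex analysis. In Section~\ref{sec:red} we reduce (\ref{eq:RD}) to one equation. Sections~\ref{sec:core} and~\ref{sec:far} treat the core and the far field, and Section~\ref{sec:shoot} joins them. The theorems are proved in Section~\ref{sec:proofs}.

\section{Tools from complex analysis}\label{sec:tools}

The first lemma is an elementary case of the Earle-Hamilton theorem \cite{EH}.

\begin{lemma}\label{lem:EH}
Let $\Phi$ map the open unit ball of a complex Banach space holomorphically into itself, with $\|\Phi\|\leq1/4$. Then $\Phi$ has a unique fixed point $X$, and $\|X-\Phi^j(0)\|\leq3^{-j}$.
\end{lemma}
\textbf{Proof:} By Cauchy's estimate, $\|D\Phi\|\leq1/3$ on the closed ball of radius $1/4$. \qed

\begin{lemma}\label{lem:arg}
Let $0<t<1$. Let $F$ be holomorphic in the unit disc, with $|F|\leq1$ and $F(z_*)\neq0$. On every subinterval of $[-t,t]$ free of zeros, the oscillation of $\arg F$ is at most $C_t(1-|z_*|)^{-1}\log(1/|F(z_*)|)$.
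\end{lemma}
\textbf{Proof:} Write $F=e^{-h}\prod b_a$, with Blaschke factors $b_a$ and $\re h\geq0$ (see \cite{Du}). By Harnack's inequality, on $[-t,t]$ we have
\[
 |h'|\leq C_t\re h(0)\leq 2C_t(1-|z_*|)^{-1}\re h(z_*).
\]
The oscillation of $\arg b_a$ is at most $2\pi$. If $|a|\geq(1+t)/2$, then also $|b_a'/b_a|\leq C_t(1-|a|)$ on $[-t,t]$. So the oscillation is always at most $C_t(1-|a|)$. Finally,
\[
 -\log|b_a(z_*)|\geq\tfrac12(1-|b_a(z_*)|^2)\geq\tfrac18(1-|a|)(1-|z_*|).
\]
Summing over the zeros gives the claim. \qed

\section{Reduction to a Ginzburg-Landau type equation}\label{sec:red}

\subsection{Notation}
We rescale space so that $k_0=1$, fix $m\geq1$, and assume $\im c_1>0$ and $\chi\neq1$. For $u=\sum_nU_n(r)e^{ins}$ with $s=m\theta-\omega t$, system (\ref{eq:RD}) reads
\begin{equation}\label{eq:modes}
 \Delta_{nm}U_n+B_n(\omega)U_n+D^{-1}g(u)_n=0,\qquad \Delta_j=\partial_r^2+r^{-1}\partial_r-j^2r^{-2}.
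\end{equation}
We allow complex $\omega$ and treat $U_n$ and $U_{-n}$ as independent. A tilde marks the quantity which for real data is the complex conjugate; for example $\tilde\kappa(\omega)=\overline{\kappa(\bar\omega)}$. Every formula has a \emph{twin}, obtained by exchanging quantities with and without tildes and replacing $i$ by $-i$. Twins are always included, although we rarely write them.

\subsection{The noncritical modes}
Let $\eta>0$ and $T\geq10/\eta$ be constants to be fixed in Lemma~\ref{lem:lin}.
\begin{itemize}
\item A \emph{path} is a complex function $\sigma\in L^\infty(0,\infty)$ with $|\sigma-1|\leq\eta$. We put $r(\tau)=\int_0^\tau\sigma$ and $\partial_r=\sigma^{-1}\partial_\tau$. A prime denotes $\partial_\tau$.
\item A positive function $w$ is \emph{slow} if $|w'|\leq\eta w$.
\item A \emph{gauge} is a bounded real function $\gamma$ with $|\gamma'|\leq1/(2(\tau+T))$.
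\end{itemize}
Put $B_1^\sharp=B_1-(\kappa^2+1)\ee\ee^*$ and $\pi_1=\mathrm{Id}-\ee\ee^*$, with twins for $n=-1$. For other $n$ put $B_n^\sharp=B_n$ and $\pi_n=\mathrm{Id}$. Let
\[
 \|W\|_n^2=\int_0^\infty\big(|W'|^2+n^2\tau^{-2}|W|^2+(1+|n|)|W|^2\big)\tau\,d\tau .
\]
We look for $U$ such that, for all compactly supported $W$ with $\|W\|_n<\infty$,
\begin{equation}\label{eq:weak}
 \int_0^\infty\Big(\frac r\sigma U'\cdot\bar W'+\frac{\sigma n^2m^2}{r}U\cdot\bar W-\sigma rB_n^\sharp U\cdot\bar W\Big)d\tau
 =\int_0^\infty(F_0\cdot\bar W+F_1\cdot\bar W')\tau\,d\tau .
\end{equation}
For $F_0=\sigma rF/\tau$ and $F_1=0$ this is the weak form of $\Delta_{nm}U+B_n^\sharp U+F=0$.

\begin{lemma}\label{lem:lin}
There are $\eta,T,C$ such that the following holds for $|\omega-\omega_0|\leq\eta$, every $n$, every path, every gauge and every slow $w$. If $|F_0|+|F_1|\leq we^{n\gamma}$ and $F_1=0$ on $[0,2]$, then (\ref{eq:weak}) has a unique solution with $\|e^{-2\eta\tau}U\|_n<\infty$. It depends holomorphically on $(\sigma,\omega)$, and $|U|\leq Cwe^{n\gamma}$.
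\end{lemma}
\textbf{Proof:} We conjugate by an exponential weight. Substitute $U=e^\varphi V$ and replace $W$ by $e^{-\varphi}W$, where $\varphi=n\gamma+\varphi_0$ and $|\varphi_0'|\leq2\eta$. Denote the resulting form by $\mathfrak a(V,W)$. First let $\sigma=1$, $\omega=\omega_0$ and $\varphi_0=0$. Since $|\varphi'|\leq|n|/(2\tau)$ and $m\geq1$, for $|n|\geq2$ we have
\begin{multline*}
 2\re\mathfrak a(V,V)-\mathrm{sgn}(n\omega_0)\im\mathfrak a(V,V)\\
 \geq\int_0^\infty\Big(|V'|^2+\frac{n^2}{\tau^2}|V|^2+\Big(\frac{|n\omega_0|}{\|D\|}-C\Big)|V|^2\Big)\tau\,d\tau .
\end{multline*}
So the form is uniformly coercive for $|n|\geq n_0$, with $n_0$ independent of $T$. For $|n|<n_0$ and $\gamma=0$ it is the form of $-\Delta-B_n^\sharp$ on functions $V(\tau)e^{inm\theta}$. By (H1) and the Fourier transform, this operator is an isomorphism $H^1(\mathbb{R}^2)\to H^{-1}(\mathbb{R}^2)$. For these $n$ the gauge is a small perturbation if $T$ is large. Restoring $\sigma$, $\omega$ and $\varphi_0$ changes the form by at most $C\eta\|V\|_n\|W\|_n$. So for small $\eta$ all the forms are uniformly invertible, and the inverses are holomorphic in $(\sigma,\omega)$.

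The choice $\varphi=2\eta\tau$ gives uniqueness. The choice $\varphi_0=\log w+\eta|\tau-\tau_0|$ gives a solution with $\|V\|_n^2\leq C(1+\tau_0)$. For $\tau_0\geq1$ the Sobolev inequality on $[\tau_0,\tau_0+1]$ yields $|V(\tau_0)|\leq C$. For $\tau_0\leq1$ and $n\neq0$ we use $|V(\tau_0)|^2\leq2\int_0^{\tau_0}|V||V'|\leq\|V\|_n^2$. For $n=0$ we integrate the equation from $0$, which bounds $U'$ on $[0,1]$. \qed

For $F=(F_n)$ let $(\cG F)_n$ be the solution of $\Delta_{nm}U+B_n^\sharp U+\pi_nD^{-1}F_n=0$. Write $u=u_A+v$, where $u_A=A\ee e^{is}+\tilde A\tilde\ee e^{-is}$ and $\pi_nv_n=v_n$. Then (\ref{eq:modes}) becomes
\[
 v=\cG g(u_A+v),\qquad \Delta_mA+\kappa^2A+\cN=0,\qquad \cN=\ee^*D^{-1}g(u_A+v)_1 .
\]

\begin{lemma}\label{lem:N}
There are $\delta_0,C>0$ with the following property. Let $|A|\leq w$ and $|\tilde A|\leq\tilde w$, where for some gauge the functions $we^{-\gamma}$ and $\tilde we^{\gamma}$ are at most $\delta_0$ and have slow fifth powers. Then the equation for $v$ has a solution given by a geometrically convergent power series in $(A,\tilde A)$, and $\cN=\sum_{j\geq1}\cN_j$. The term $\cN_j$ has degree $j+1$ in $A$ and degree $j$ in $\tilde A$, does not depend on $\gamma$, and is holomorphic in $(\sigma,\omega)$. Moreover,
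\[
 |\cN|\leq Cw^2\tilde w,\qquad |\cN-\cN_1|\leq Cw^3\tilde w^2 .
\]
\end{lemma}
\textbf{Proof:} Let $X_{\hat w}$ be the space with norm $\sum_n\sup|U_n|e^{-n\gamma}/\hat w$. Products map $X_{\hat w_1}\times X_{\hat w_2}$ to $X_{\hat w_1\hat w_2}$, so $g$ is holomorphic near $0$ in $X_1$. By Lemma~\ref{lem:lin}, $\cG$ is bounded on $X_{\hat w}$ for slow $\hat w$. The implicit function theorem in $X_1$ gives $v$. The degrees follow from the invariance under translations in $s$.

Replace $(A,\tilde A)$ by $(zA,\tilde z\tilde A)$ with $z,\tilde z\in[0,1]$, and differentiate the equation for $v$. The operator $\mathrm{Id}-\cG\circ Dg(u)$ is inverted by its Neumann series on each $X_{\hat w}$. By induction, for $j+l\leq5$ the derivative $\partial_z^j\partial_{\tilde z}^lu$ is bounded in $X_{\hat w}$ with $\hat w=(we^{-\gamma})^j(\tilde we^\gamma)^l$. Hence $|\partial_z^2\partial_{\tilde z}\cN|\leq Cw^2\tilde w$ and $|\partial_z^3\partial_{\tilde z}^2\cN|\leq Cw^3\tilde w^2$. Since $\cN=\sum z^{j+1}\tilde z^j\cN_j$, integration in $z$ and $\tilde z$ gives both estimates. \qed

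\subsection{Parameters and weights}\label{sec:par}
We shall fix, in this order, a small $\varrho>0$, a large $\mu\geq2$, a small $\eps_1>0$ and a large $L_1$. Constants denoted by $C$ do not depend on $\varrho,\mu,\eps,L$. Constants in $O(\cdot)$ may depend on $\varrho$ and $\mu$.

By (H2) and the implicit function theorem, the equations
\[
 i\kappa\sigma_0=\lambda:=i+(1+i\mu)\eps,\qquad -i\tilde\kappa\sigma_0=\tilde\lambda:=-i+(1-i\mu)\eps
\]
define holomorphic functions $\omega(\eps)$ and $\sigma_0(\eps)$ near $\eps=0$. They are real for real $\eps$, and $\omega(0)=\omega_0$, $\omega'(0)\neq0$, $\sigma_0(0)=1$. For $L\geq L_1$ let
\[
 \Sigma_L=\big\{\eps:\ \mu|\im\eps|<\re\eps,\ \ \sqrt{\log L}/L<|\eps|<\eps_1\big\},\qquad \ell=|\eps|L .
\]
On $\Sigma_L$ the numbers $\re\lambda$ and $\re\tilde\lambda$ are positive, with sum $2\re\eps$. Note that $\re\lambda$ vanishes on the upper side of the sector. Put $x=\tau-L$ and
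\[
 w=\Big(\varrho\,\frac{L+T}{\tau+T}\Big)^{1/2}e^{x\re\lambda}\quad(x\leq0),\qquad
 w=\min\{1,\sqrt\varrho\,e^{x\re\eps}\}\quad(x\geq0).
\]
Define $\tilde w$ in the same way with $\tilde\lambda$. Splitting the integral at $L/2$ and using $\ell>\sqrt{\log L}$, we get
\begin{equation}\label{eq:int}
 \int_0^L|\eps|w\tilde w\,d\tau\leq C\varrho\,(1+\ell e^{-\ell/2}\log L)\leq C\varrho .
\end{equation}

One of the two weights can be large near the origin, and the gauge compensates for this. If $\re\lambda\leq\re\tilde\lambda$, take $e^{2\gamma}=\max\{1,\ell/(\tau+T)\}$. Otherwise take the opposite $\gamma$. Then
\begin{equation}\label{eq:gauge}
 |\eps|w^2e^{-2\gamma}+|\eps|\tilde w^2e^{2\gamma}\leq C(\varrho+|\eps|).
\end{equation}
Indeed, $\gamma=0$ for $\tau\geq L/2$. For $\tau\leq L/2$ one term is at most $2\varrho$ and the other is at most $2\varrho\ell^2e^{-\ell/2}$. For real $\eps$ inequality (\ref{eq:gauge}) also holds with $\gamma=0$.

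We also allow $L=\infty$. Then the variable is $x\in\mathbb{R}$, the operator $\Delta_{nm}$ is replaced by $\partial_r^2$, the factor $(L+T)/(\tau+T)$ is replaced by $1$, and $\gamma=0$. All terms containing $1/r$, $1/\tau$, $1/L$, $1/\ell$ or $e^{-2\lambda\tau}$ are omitted. This is the reduction of (\ref{eq:RD}) in one space dimension. The proofs in Sections~\ref{sec:red}--\ref{sec:shoot} apply to it with these omissions.

\subsection{The local form of the equation}
We replace $(A,\tilde A)$ by $(2\eps/\im c_1)^{1/2}(A,\tilde A)$. The reduced equation becomes
\begin{equation}\label{eq:GL}
 \Delta_mA+\kappa^2A+2i\eps\cQ(A,\tilde A)=0,
\end{equation}
where the cubic part of $\cQ$ is $\cN_1/(i\im c_1)$. Let $C_1\geq4$ be the constant of Lemma~\ref{lem:core} below, which depends only on $m$ and $T$. For small $\varrho$ and $\eps_1$, Lemma~\ref{lem:N} and (\ref{eq:gauge}) give a constant $C_2$, independent of $\varrho$ and $\mu$, such that
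\begin{equation}\label{eq:Qbound}
 |A|\leq C_1w,\ \ |\tilde A|\leq C_1\tilde w\quad\Longrightarrow\quad|\cQ|\leq\tfrac14C_2w^2\tilde w .
\end{equation}

Split $A$ into outgoing and incoming waves by $A=a+b$ and $A_r+A/(2r)=i\kappa(a-b)$. Then (\ref{eq:GL}) is equivalent to
\begin{equation}\label{eq:ab}
\begin{gathered}
 a_r=\Big(i\kappa-\frac1{2r}\Big)a+S,\qquad b_r=\Big(-i\kappa-\frac1{2r}\Big)b-S,\\
 S=-\frac\eps\kappa\cQ+\frac{m^2-1/4}{2i\kappa r^2}A .
\end{gathered}
\end{equation}
We write $N=a\tilde a$, $\beta=b/a$ and $G_j=c_j/(i\im c_1)$. Thus $G_1+\tilde G_1=2$ and $\re G_2=\chi$.

\begin{lemma}\label{lem:local}
Assume the bounds on $A,\tilde A$ in (\ref{eq:Qbound}), and let $\sigma-1=O(|\eps|^{3/4})$. Assume that on $[L/8,L)$ and on $(L,\infty)$
\[
 |a|+|b|=O(w),\qquad |a'-ia|+|b'+ib|=O(|\eps|^{3/4}w).
\]
Then for some constant $G_3$ and all $\tau\geq L/4$,
\[
 \cQ=P+O\big(w^2\tilde w\,(|\eps|^{3/4}+e^{-\eta|x|/2})\big),
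\]
where $P=G_1(a^2\tilde a+b^2\tilde b)+G_2ab(\tilde a+\tilde b)+G_3(a^2\tilde b+b^2\tilde a)$.
\end{lemma}
\textbf{Proof:} By Lemma~\ref{lem:N} the terms of degree at least five contribute $O(|\eps|w^3\tilde w^2)$. The cubic term is
\[
 \cN_1=\ee^*D^{-1}\big[3A^2\tilde A\,g_3(\ee,\ee,\tilde\ee)+2A\,g_2(\ee,v_0)+2\tilde A\,g_2(\tilde\ee,v_2)\big].
\]
Here $v_0$ and $v_2$ are obtained by applying $\cG$ to $2A\tilde Ag_2(\ee,\tilde\ee)$ and $A^2g_2(\ee,\ee)$. For $\tau\geq L/8$ each of these two sources is a sum of terms $f\mathbf f$, with $\mathbf f$ a constant vector and $f$ a quadratic monomial in $a,b,\tilde a,\tilde b$. Off $\tau=L$ we have $f'=ijf+O(|\eps|^{3/4}\hat w)$, where $j\in\{0,\pm2\}$ and $\hat w$ is $w\tilde w$ or $w^2$.

Let $\psi_0$ be a Lipschitz cutoff which vanishes on $[0,L/8]\cup\{L\}$ and equals $1$ at distance at least $1$ from this set. Insert $V=\psi_0\sum fR_{j,n}\mathbf f$ into (\ref{eq:weak}) and integrate the main part of the first term by parts. Since $1/L\leq|\eps|$, the difference $v_n-V$ solves (\ref{eq:weak}) with
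\[
 |F_0|+|F_1|=O\big(\hat w\,(|\eps|^{3/4}+e^{-\eta|x|/2}+e^{-\eta(\tau-L/8)_+/2})\big).
\]
The function on the right is slow, so by Lemma~\ref{lem:lin} it also bounds $v_n-V$. For $\tau\geq L/4$ its last term is absorbed by the first. Substituting $\sum fR_{j,n}\mathbf f$ for $v_n$ in $\cN_1$, and replacing $\omega$ by $\omega_0$, gives $P$. \qed

\section{Estimates for the solutions regular at $r=0$}\label{sec:core}

On $[0,L]$ we use the constant path $\sigma=\sigma_0$ and replace $\cQ$ by a given function $h$. Put $\beta_0=i(-1)^m$.

\begin{lemma}\label{lem:core}
Let $C_2\varrho$ be small and $|h|\leq C_2w^2\tilde w$. Then $\Delta_mA+\kappa^2A+2i\eps h=0$ has a bounded solution on $[0,L]$ with $a(L)=\sqrt\varrho$, which is affine in $h$. It satisfies $|A|\leq C_1w$, where $C_1$ depends only on $m$ and $T$. On $[L/8,L]$ we have $w/2\leq|a|\leq2w$ and
\begin{equation}\label{eq:beta-core}
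 |\beta-\beta_0e^{-2\lambda\tau}|\leq CC_2\int_0^\tau|\eps|\,w\tilde w(t)\,e^{-2(\tau-t)\re\lambda}\,dt+\frac CL .
\end{equation}
\end{lemma}
\textbf{Proof:} Let $I(\tau)=I_m(\lambda\tau)$ and $K(\tau)=K_m(\lambda\tau)$ be the modified Bessel functions. The bounded solutions are
\[
 A=\alpha I(\tau)+2i\eps\sigma_0^2\Big(I(\tau)\int_\tau^LKh\,t\,dt+K(\tau)\int_0^\tau Ih\,t\,dt\Big).
\]
For $L=\infty$ we use $I=e^{\lambda x}$, $K=e^{-\lambda x}/(2\lambda)$ and the measure $dt$.

We use the standard asymptotics \cite[\S10.30, \S10.40]{DLMF}, noting that $\lambda$ is close to $i$ and $\re\lambda>0$. The outgoing part of $I$ is $(2\pi\lambda\tau)^{-1/2}e^{\lambda\tau}(1+O(1/\tau))$, and for $I$ the ratio $b/a$ equals $\beta_0e^{-2\lambda\tau}+O(1/\tau)$. The implied constants here depend only on $m$. Moreover, for $t\leq t'$,
\[
 |I(t)K(t')|\leq C(t+T)^{-1/2}(t'+T)^{-1/2}e^{-(t'-t)\re\lambda},
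\]
and the same bound holds when a factor with argument at least $1$ is differentiated.

By (\ref{eq:int}), the term containing $\int_\tau^L$ is at most $CC_2\varrho\,w(\tau)$. The term containing $\int_0^\tau$ is at most $w(\tau)$ times the first term on the right of (\ref{eq:beta-core}), which is also at most $CC_2\varrho$. For $\tau\geq1$ the same bounds hold for their outgoing and incoming parts. The condition $a(L)=\sqrt\varrho$ now determines $\alpha$, with relative error $C(C_2\varrho+1/L)$ compared with the case $h=0$. This gives the bounds on $A$ and $a$. Only the multiple of $K$ changes the ratio $b/a$, which gives (\ref{eq:beta-core}). \qed

We fix $\varrho$ so small that all the quantities $CC_2\varrho$ and $C\varrho$ below are negligible against the numerical constants with which they are compared.

\section{Estimates for $r\to\infty$}\label{sec:far}

For $x\geq0$ we choose the path so that $a=\sqrt Ne^{ix}$ and $\tilde a=\sqrt Ne^{-ix}$. With $y=S/a$, system (\ref{eq:ab}) is then equivalent to
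\begin{equation}\label{eq:far}
\begin{gathered}
 \sigma=\frac{2i}{i\kappa+i\tilde\kappa+y-\tilde y},\qquad
 N'=\sigma N\Big(\frac{2\eps}{\sigma_0}-\frac1r+y+\tilde y\Big),\\
 \beta'=-2i\beta-\sigma\Big(\frac{2\eps}{\sigma_0}\beta+y+\beta\tilde y\Big).
\end{gathered}
\end{equation}
Let $\Pi=P/(Na)=G_1(1+\beta^2\tilde\beta)+G_2\beta(1+\tilde\beta)+G_3(\tilde\beta+\beta^2)$. We turn (\ref{eq:far}) into an ordinary differential equation by substituting
\begin{equation}\label{eq:q}
 y=\eps N(q-\Pi),\qquad 1/r=\eps q_0,
\end{equation}
where $q,\tilde q,q_0$ are given functions with
\begin{equation}\label{eq:qball}
 |q|,\ |\tilde q|\leq\phi:=|\eps|^{1/2}+|\eps|^{-1/4}e^{-\eta x/2},\qquad |q_0|\leq8/\ell .
\end{equation}
Put
\[
 \Gamma=G_2-G_1,\qquad \zeta=\beta+\tfrac i2\eps N(G_1+\tfrac12G_3\tilde\beta),\qquad p_0=1+(\varrho^{-1}-1)e^{-2\eps x}.
\]
We fix $\mu$ so large that two conditions hold on the sector. First, $\re(\eps\Gamma)$ and $\re(\eps\tilde\Gamma)$ have the sign of $\chi-1$ and modulus at least $|\chi-1||\eps|/2$. Second,
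\[
 |p_0|\geq\tfrac12\big(1+(\varrho^{-1}-1)e^{-2x\re\eps}\big).
\]
The second condition is clear where $|p_0-1|\leq1/3$. Elsewhere it holds because $|\arg(p_0-1)|\leq\mu^{-1}\log(3/\varrho)\leq\pi/2$.

\begin{lemma}\label{lem:far}
Assume (\ref{eq:qball}). System (\ref{eq:far}), (\ref{eq:q}) has a solution on $x\geq0$, holomorphic in $(q,\tilde q,q_0)$, with $N(0)=\varrho$, $w^2/4\leq|N|\leq4w^2$, and
\[
 \beta=O(|\eps|^{1/2}),\qquad |\sigma-1|+|N'|+|\beta'+2i\beta|=O(|\eps|^{3/4}).
\]
If $\chi<1$, we may in addition prescribe $\zeta(0)=z_0$ and $\tilde\zeta(0)=\bar z_0$ for any $|z_0|\leq|\eps|^{1/2}$.
\end{lemma}
\textbf{Proof:} Let $p=1/N$. We work in the ball $|p-p_0|<\delta$, $|\zeta|,|\tilde\zeta|<|\eps|^{1/3}$, with $\delta\leq1/4$. There $y=O(|\eps|^{3/4})$, which gives the last estimate of the lemma. We have
\[
 \Pi+\beta\tilde\Pi=G_1+(\Gamma+2)\beta+G_3\tilde\beta+O(|\eps|^{2/3}).
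\]
The passage from $\beta$ to $\zeta$ removes the terms $G_1$ and $G_3\tilde\beta$ from the equation, and we obtain
\begin{align*}
 p'&=-2\eps(p-1)+O\big(|\eps|(\phi+|\eps|^{1/3}+1/\ell)\big),\\
 \zeta'&=\Lambda\zeta+O\big(|\eps|(\delta|\zeta|+\phi)\big),\qquad
 \Lambda=-2i+\eps\Gamma+\eps(\Gamma+2)(1/p_0-1).
\end{align*}
The remainders are holomorphic functions of the unknowns and of $q,\tilde q,q_0$.

Since $\int_0^\infty|\eps||1/p_0-1|\,dx=O(1)$, the propagator of $\zeta'=\Lambda\zeta$ over a distance $X$ is $O(e^{-|\chi-1||\eps|X/2})$. This holds backward in $x$ if $\chi>1$, and forward if $\chi<1$. Write the equations in integral form by variation of constants. Integrate $p$ forward from $p(0)=1/\varrho$. Integrate $\zeta$ backward from infinity if $\chi>1$, and forward from $z_0$ if $\chi<1$. The new functions satisfy
\[
 p-p_0=O(|\eps|^{1/3}+1/\ell),\qquad \zeta=O(\delta\sup|\zeta|+|\eps|^{1/2}).
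\]
Choose $\delta$ small, then $\eps_1$ small and $L_1$ large. Lemma~\ref{lem:EH} gives a fixed point, and the last estimate gives $\zeta=O(|\eps|^{1/2})$ there. \qed

\section{Shooting between the core and the far field}\label{sec:shoot}

Consider the ball of functions $(h,\tilde h,q,\tilde q,q_0)$ allowed in Lemmas~\ref{lem:core} and~\ref{lem:far}. These lemmas produce a path $\sigma$ and functions $A,\tilde A$ on the whole half-line. The functions $a,\tilde a$ are continuous at $L$, while $b,\tilde b$ may jump. Define new data by
\[
 h^{\rm new}=\cQ|_{[0,L]},\qquad q^{\rm new}=\Pi+\frac S{\eps Na},\qquad q_0^{\rm new}=\frac1{\eps r}.
\]
By (\ref{eq:Qbound}), $|h^{\rm new}|\leq\frac14C_2w^2\tilde w$. Clearly $|q_0^{\rm new}|\leq2/\ell$. The hypotheses of Lemma~\ref{lem:local} hold on $[L/8,L)$ by (\ref{eq:ab}) with $h$ in place of $\cQ$, and on $(L,\infty)$ by Lemma~\ref{lem:far}. Therefore
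\[
 |q^{\rm new}|=O\big(|\eps|^{3/4}+e^{-\eta x/2}+|\eps|^{-1}L^{-2}\big)\leq\phi/4 .
\]
The map is holomorphic, so Lemma~\ref{lem:EH} gives a fixed point. The corresponding $(A,\tilde A)$ solves (\ref{eq:GL}) for $\tau\ne L$. We define the mismatch
\[
 \cJ(\eps,L)=\beta(L^-)-\beta(L^+).
\]
For $\chi<1$ it also depends on $z_0$.

\begin{lemma}\label{lem:J}
Let $L\in[L_1,\infty]$ and $\eps\in\Sigma_L$.
\begin{itemize}
\item[1.] $\cJ$ is holomorphic in $\eps$. For real $\eps$ it is continuous in $(\eps,L,z_0)$, including at $L=\infty$.
\item[2.] If $\eps$ is real and $\cJ=0$, then there is an $m$-armed spiral wave (for $L<\infty$) or a standing front (for $L=\infty$) of frequency $\omega(\eps)$.
\item[3.] $|\cJ-\beta_0e^{-2\lambda L}|\leq1/20$ and $\beta(L^+)=O(|\eps|^{1/2})$.
\item[4.] For real $\eps$ and $L<\infty$ we have $\beta(L^-)=e^{-2\lambda L}(\beta_0+\vartheta)+O(\eps^{3/4})$ with $|\vartheta|\leq1/2$.
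\end{itemize}
\end{lemma}
\textbf{Proof:} Both fixed points are limits of iterations converging at the rate $3^{-j}$, and the series of Lemma~\ref{lem:N} converge geometrically. So it suffices to check regularity for the single operations. These are pointwise holomorphic functions, integration against the kernels of Sections~\ref{sec:core} and~\ref{sec:far}, and $\cG$ acting on one mode. All of them are holomorphic in $\eps$.

For real $\eps$ they are also continuous under bounded pointwise convergence of the data, including the limit $L\to\infty$ in the variable $x$. For the kernels this is dominated convergence. For $\cG$, the solutions are bounded and have locally bounded energy, so every limit point is the unique bounded solution of the limiting problem. This proves assertion 1.

For real $\eps$ the operations commute with complex conjugation. Hence $\sigma$ is real, $\tilde A=\bar A$ and $U_{-n}=\bar U_n$. If $\cJ=0$, then $A$ and $A_r$ are continuous at $L$. Using the gauge $\gamma=0$, we obtain a bounded weak solution $u$ of (\ref{eq:RD}), which is smooth by parabolic regularity.

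Now apply the continuity property to translates. It shows that the operations preserve the existence of limits, as $x\to\infty$, of $q$, $q_0$, $N$, $\beta$, $\sigma$ and $e^{-inx}U_n$. So these limits exist for the fixed point, and those of $e^{-inx}U_n$ are attained in $\ell^1(\mathbb{Z})$. They are the Fourier coefficients of a wave train, which is nonconstant because $|N|\geq w^2/4$. This gives (\ref{eq:spiral}) with $\psi(r)=x(r)$ and $k=1/\sigma(\infty)$. For $L=\infty$ we also have $u\to0$ as $x\to-\infty$. This proves assertion 2.

Assertion 3 follows from (\ref{eq:beta-core}), (\ref{eq:int}) and Lemma~\ref{lem:far}.

For assertion 4, note that $\re\lambda=\eps$ and $\tilde w=w$. Since $\int_0^{L/4}\eps w^2e^{2\eps t}dt\leq C\varrho\,\ell e^{-\ell}\log L$, inequality (\ref{eq:beta-core}) gives
\[
 \beta(L/4)=e^{-\lambda L/2}(\beta_0+\vartheta_0)+O(1/L),\qquad|\vartheta_0|\leq1/4 .
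\]
On $[L/4,L]$ we have $\beta'=-2\lambda\beta-\sigma_0(1+\beta)S/a$, $|\beta|\leq2$ and $N'=O(\eps w^2)$. By Lemma~\ref{lem:local}, the function $\beta_1=\beta-\eps G_1N/(2\lambda)$ satisfies
\[
 |\beta_1'+2\lambda\beta_1|\leq C\eps w^2|\beta_1|+O\big(\eps w^2(\eps^{3/4}+e^{-\eta|x|/2})+\tau^{-2}\big).
\]
The last term has integral $O(\eps^{3/4})$, and $\int\eps w^2\leq C\varrho$. Gronwall's inequality for $e^{2\lambda\tau}\beta_1$ gives the claim. \qed

The constants can be chosen uniformly when the system varies in a compact set on which (H1), (H2), $\im c_1>0$ and $\chi>1$ hold. If $M$ and $g$ depend analytically on parameters, the construction extends to nearby complex parameter values, with $(c_1-\tilde c_1)/(2i)$ in place of $\im c_1$. The proof of assertion 1 then shows that $\cJ(\eps,\infty)$ is analytic in these parameters.

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:FHN} and~\ref{thm:alt}}\label{sec:proofs}

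\subsection{Zeros of the mismatch}

\begin{lemma}\label{lem:zeros}
Let $\chi>1$, and suppose that $\cJ(\cdot,\infty)$ does not vanish identically. Then there are real $\eps_j\to0^+$ and finite $L_j\to\infty$ with $\cJ(\eps_j,L_j)=0$.
\end{lemma}
\textbf{Proof:} By holomorphy there are arbitrarily small $\eps_0>0$ with $\cJ(\eps_0,\infty)\neq0$. Put $\eps_-(L)=4\sqrt{\log L}/L$. Suppose that for such an $\eps_0$ and some large $L_0$ the function $\cJ$ has no zero in the region
\[
 L_0\leq L<\infty,\qquad \eps_-(L)\leq\eps\leq\eps_0 .
\]
This region is simply connected, so $\Theta=\arg\cJ$ has a continuous branch on it. We estimate $\Theta$ on three sides.

On the upper side $\cJ$ has a nonzero limit as $L\to\infty$. So $\Theta(\eps_0,L)$ is bounded.

On the lower side $|e^{-2\lambda L}|=e^{-8\sqrt{\log L}}$ is much larger than $\eps^{1/2}$. By assertions 3 and 4 of Lemma~\ref{lem:J}, $|e^{2\lambda L}\cJ-\beta_0|\leq3/4$ for large $L$. Hence
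\[
 \Theta(\eps_-(L),L)=-2L\im\lambda+O(1)=-2L+o(L).
\]

Now fix $L$ and cover $[\eps_-(L),\eps_0]$ by intervals $[t,2t]$ with $t=2^{-j}\eps_0\geq\eps_-(L)/2$, $j\geq1$. Let
\[
 Z=\{z:\ \mu|\im z|<\re z,\ 1/2<|z|<4\}.
\]
Then $tZ\subset\Sigma_L$, and $|\cJ|\leq2$ there. Map $Z$ conformally onto the unit disc, preserving the real axis. The interval $[1,2]$ goes to a fixed compact real interval.

Take the point $\eps_*\in tZ$ with $|\eps_*|=t$ and $\re\lambda=1/L$. By assertion 3, $|\cJ(\eps_*,L)|\geq e^{-2}-1/20>1/12$. The distance from $\eps_*/t$ to the upper side of $Z$ is $(tL\sqrt{1+\mu^2})^{-1}$. The conformal map extends across that side by reflection, so the image $z_*$ of $\eps_*/t$ satisfies $(1-|z_*|)^{-1}=O(tL)$. By Lemma~\ref{lem:arg}, the oscillation of $\Theta$ on $[t,2t]\cap[\eps_-(L),\eps_0]$ is $O(tL)$. Summing over $t$, we get
\[
 |\Theta(\eps_0,L)-\Theta(\eps_-(L),L)|\leq C_*\eps_0L,
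\]
with $C_*$ independent of $\eps_0$ and $L$. If $C_*\eps_0<2$, the three estimates contradict each other as $L\to\infty$. So every such region contains a zero. \qed

\textbf{Proof of Theorem~\ref{thm:alt}:} Let $\Omega=\omega((0,\eps_1))$. For $\chi>1$ the assertion follows from Lemma~\ref{lem:zeros} and assertion 2 of Lemma~\ref{lem:J}.

Let $\chi<1$. Given $\eps\in(0,\eps_1)$, take $L$ so large that $\eps\in\Sigma_L$ and $e^{-2\eps L}\leq\eps$. We have $\beta(L^+)=z_0+O(\eps)$, and $\beta(L^-)=O(\eps^{3/4})$ by assertion 4. So $z_0\mapsto z_0+\cJ$ maps the disc $|z_0|\leq\eps^{1/2}$ into itself. Brouwer's theorem gives a zero of $\cJ$.

Finally, insert $A=Re^{ikr}$ into the unscaled reduced equation in one dimension. This gives $k^2=\kappa(\omega)^2+c(k,\omega,R^2)R^2$, with $c$ analytic and $c(1,\omega_0,0)=c_1$. The implicit function theorem determines $k$ and $R^2$ as functions of $\omega$, and at $\omega_0$
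\[
 dk/d\omega=\im(c_1\overline{\kappa'})/\im c_1 .
\]
This proves the statement about the group velocity. \qed

\subsection{Fronts of the local equation}
We still need systems for which $\cJ(\cdot,\infty)\not\equiv0$. They come from the equation
\begin{equation}\label{eq:CGL}
 U''+(1-i\nu)^2U+2i\nu(1+i\xi)|U|^2U=0,\qquad\xi\in\mathbb{R}.
\end{equation}
Put $k^2=1-2\xi\nu-\nu^2$, and let $\nu_*$ be the positive zero of this polynomial. With $\rho=|U|^2$ and $Y=\im(\bar UU')$ we have
\[
 U''+\big(k^2+2\nu(\xi-i)(1-\rho)\big)U=0,\qquad Y'=2\nu\rho(1-\rho).
\]
Let $\mathcal S$ be the set of $\nu\in(0,\nu_*)$ for which there is a solution with $Y>0$ on $\mathbb{R}$, $U(-\infty)=0$, and $(\rho,U'/U)\to(1,ik)$ at $+\infty$.

\begin{lemma}\label{lem:fronts}
The set $\mathcal S$ has no accumulation point in $(0,\nu_*)$.
\end{lemma}
\textbf{Proof:} The function $E=|U'|^2-Y^2-k^2(1-\rho)-\nu\xi(1-\rho)^2$ satisfies $E'=4\nu Y(1-\rho)^2$. For a solution as above $E(+\infty)=0$, so $E<0$. Since $E\geq0$ wherever $\rho=1$, we have $\rho<1$. Consequently the derivatives of $U$ are bounded in terms of $\xi$ only, and $Y$ increases from $0$ to $k$. Thus $k=2\nu\int\rho(1-\rho)\geq c\nu$ for some $c=c(\xi)>0$. So $\mathcal S$ contains no point near $\nu_*$.

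Up to a phase and a translation, the only nonzero solution which decays at $-\infty$ is the solution $U_\nu$ with $U_\nu e^{-(i+\nu)x}\to1$. It depends analytically on $\nu$. Let distinct $\nu_j\in\mathcal S$ converge to $\nu\in(0,\nu_*)$. For $U_\nu$ we get $\rho\leq1$, $0<Y\leq k$ and $\int\rho(1-\rho)<\infty$. As $Y^2\leq\rho|U'|^2$, the function $\rho$ is bounded away from $0$ on $[0,\infty)$. Hence $\rho\to1$ and $\rho',\rho''\to0$, and the equation gives $U'/U\to ik$. So $\nu\in\mathcal S$.

For large $X$ and $j$ the numbers $k_j-Y_j(X)=2\nu_j\int_X^\infty\rho_j(1-\rho_j)$ are uniformly small. By the same reasoning, the orbits $(\rho_j,U_j'/U_j)$ stay in a small neighbourhood of $(1,ik)$ for $x\geq X$. This equilibrium has the characteristic polynomial $z^3+4(k^2-\nu\xi)z+8k\nu$, so it is hyperbolic. Therefore the orbits lie at $x=X$ on its local stable manifold, which depends analytically on $\nu$. By the identity theorem the same is true for all parameters near $\nu$, and the inequality $Y>0$ persists. So a neighbourhood of $\nu$ lies in $\mathcal S$.

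The set of accumulation points is thus open and closed in $(0,\nu_*)$. It is not the whole interval, so it is empty. \qed

Suppose that, for some real $\eps$, the function $\cQ$ is a multiple of $(1+i\xi)|A|^2A$ by a real factor close to $1$. Real rescalings of $r$ and $A$ transform the one dimensional equation (\ref{eq:GL}) into (\ref{eq:CGL}) with $\nu=\eps/(1+\mu\eps)$. We claim that
\begin{equation}\label{eq:nofront}
 \nu\notin\mathcal S\quad\Longrightarrow\quad\cJ(\eps,\infty)\neq0 .
\end{equation}
Indeed, a zero of $\cJ$ gives a solution with the required limits. For $x\leq0$ it has $\rho<1$, so $Y'>0$ and $Y>0$. For $x\geq0$ the ratio $\beta$ is small, so again $Y>0$.

\subsection{Generic nonlinearities}

\textbf{Proof of Theorem~\ref{thm:main}:} For real $\omega$ near $\omega_0$ the vectors $\ee(\omega)$ and $\bar\ee(\omega)$ are linearly independent, because $\omega_0\neq0$. Choose a complex linear functional $z$, continuous in $\omega$, with $z(\ee)=1$ and $z(\bar\ee)=0$. Define the cubic map
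\[
 g^\omega(u)=2\re\big(i|z(u)|^2z(u)\,D\ee(\omega)\big)\in\cF .
\]
For $g=g^\omega$, at the frequency $\omega$, we have $v=0$ and $\cN=i|A|^2A$ exactly.

Adding $tg^{\omega_0}$ to any $g$ adds $it$ to $c_1$ and $2it$ to $c_2$. So $\im c_1=0$ and $\im c_1=\im c_2$ define proper algebraic subsets of $\cF$. Off these sets we may choose the sign of $\omega_0$ so that $\im c_1>0$. The case $\chi<1$ is settled by Theorem~\ref{thm:alt}. It remains to treat the open set
\[
 \cF_+=\{g\in\cF:\ 0<\im c_1<\im c_2\}.
\]
Every $g_0\in\cF_+$ can be joined to $g^{\omega_0}$ inside $\cF_+$. First add $tg^{\omega_0}$ with $t$ growing to a large value, then shrink $g_0$ to zero, and finally decrease $t$ to $1$. Let $\mathcal U$ be a connected open neighbourhood of this curve with compact closure in $\cF_+$, and choose the constants of the construction uniformly on $\mathcal U$.

By Lemma~\ref{lem:fronts} with $\xi=0$, there is a small $\eps_0>0$ with $\eps_0/(1+\mu\eps_0)\notin\mathcal S$ and $g^{\omega(\eps_0)}\in\mathcal U$. By (\ref{eq:nofront}), the analytic function $g\mapsto\cJ(\eps_0,\infty)$ does not vanish at this point of $\mathcal U$. It is therefore nonzero on an open subset of $\mathcal U$ of full measure. There Lemmas~\ref{lem:zeros} and~\ref{lem:J} give the spiral waves. Countably many such sets $\mathcal U$ cover $\cF_+$. \qed

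\subsection{The FitzHugh-Nagumo system}

\textbf{Proof of Theorem~\ref{thm:FHN}:} Put $\alpha=(\alpha_1+\alpha_2)/2\in(0,1)$ and $k_0^2=(\alpha_1-\alpha_2)/2$. After rescaling space, time and $u$, we have $D=\mathrm{Id}$, $g=(-u_1^3,0)$ and
\[
 M=\mathrm{Id}+k_0^{-2}\begin{pmatrix}\alpha&-1\\1&-\alpha\end{pmatrix}.
\]
Conditions (H1) and (H2) hold with $\omega_0=-k_0^{-2}\sqrt{1-\alpha^2}$ and $\kappa^2=1+i(\omega-\omega_0)$. The eigenvectors do not depend on $k_0$ or $\omega$. Normalizing the first component of $\ee$ to be $1$, we find
\[
 c_1=-\frac32+\frac{3i\alpha}{2\sqrt{1-\alpha^2}},\qquad c_2=2c_1,\qquad \im(c_1\overline{\kappa'})=\frac34>0 .
\]
So $\chi=2$, and the group velocity is positive.

We check that the construction is uniform as $k_0\to0$. Since $g$ is odd, only odd modes occur. In the eigenbasis of $M$, the noncritical entries of $B_n(\omega_0)$ are the numbers $1+i(n\pm1)\omega_0$ with $n\pm1\neq0$. Their imaginary parts have modulus at least $(1+|n|)|\omega_0|/2$, and $|\omega_0|\to\infty$. So the coercivity argument of Lemma~\ref{lem:lin} applies to all of them, with $(1+|n|)|\omega_0|$ in place of $1+|n|$ in the norm. It gives the same $\eta$ and $T$ for all small $k_0$, and $\|\cG\|\leq C|\omega_0|^{-1/2}$.

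The cubic part of $\cQ$ is exactly $P=G_1A^2\tilde A$, and the rest tends to zero with $\|\cG\|$. Hence the constants can be chosen uniformly for $0<k_0\leq k_1$, for any given $k_1$. As $k_0\to0$, the function $\cJ(\eps,\infty)$ converges to the mismatch for $\cQ=G_1A^2\tilde A$. By Lemma~\ref{lem:fronts} and (\ref{eq:nofront}), this limit is nonzero for some $\eps_0\in(0,\eps_1)$.

Thus $k_0\mapsto\cJ(\eps_0,\infty)$ is analytic on $(0,k_1)$ and not identically zero, so its zeros are isolated. For all other $k_0$, Lemmas~\ref{lem:zeros} and~\ref{lem:J} give the spiral waves. The union of the exceptional sets over $m$ and over integer $k_1$ is countable. \qed

\end{document}
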